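# An elementary proof of Ornstein's non-inequality for all anisotropic homogeneities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an $L^1$ estimate between anisotropically homogeneous differential operators forces a linear relation between them. Kazaniecki, Stolyarov and Wojciechowski proved this under a parity assumption and conjectured it in general. We prove the general statement by Gaussian elimination. Two substitutions show that a suitably chosen operator can be deleted from the right-hand side of the estimate. The only analytic tools are the Leibniz rule, Riemann sums and the triangle inequality.

## 1. Introduction

Functions and coefficients take values in a fixed field $\mathbb K\in\{\mathbb R,\mathbb C\}$. We write $\mathcal D=C_c^\infty(\mathbb R^d)$, and $\|\cdot\|$ is the norm of $L^1(\mathbb R^d)$.

An affine hyperplane that meets all the positive semi-axes has the form $\{\beta:\gamma\cdot\beta=1\}$ with $\gamma\in(0,\infty)^d$. Fix such a $\gamma$. A constant-coefficient operator $P=\sum c_\beta\partial^\beta$ is called *homogeneous* if $\gamma\cdot\beta=1$ for every $\beta$ that occurs in $P$, that is, whenever $c_\beta\ne0$.

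**Theorem.** *Let $S,T_1,\dots,T_m$ be homogeneous. If there is a constant $C\ge 0$ such that*
$$\|Su\|\le C\sum_{j=1}^m\|T_ju\|\qquad\text{for all }u\in\mathcal D,\tag{1}$$
*then $S$ is a linear combination of $T_1,\dots,T_m$.*

### Previous results

Ornstein [8] proved the isotropic case $\gamma_1=\dots=\gamma_d$ by an intricate construction. Conti, Faraco and Maggi [2] connected the problem with laminates and rank-one convexity. Kirchheim and Kristensen [7] derived the general isotropic case from a convexity theorem for one-homogeneous rank-one convex functions.

Kazaniecki, Stolyarov and Wojciechowski [4, Theorem 1] proved the anisotropic case under the assumption that the orders $|\beta|$ of all occurring monomials have the same parity. The statement without that assumption is their Conjecture 1.

Short proofs are known in special cases:

- Faraco and Guerra [3] treat first- and second-order operators in the plane.
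- Cassese [1] uses martingales to treat first-order operators in the plane and a class of operators in higher dimensions.
- Kazaniecki and Wojciechowski [5, 6] use Riesz products to treat certain configurations of monomials, including some of mixed parity.

### What is new

The simplest general proofs that I know are those of [4] and [7]. They form a Bellman function, or quasiconvex envelope, and establish its regularity and quasiconvexity. They deduce that it is convex along a spanning set of rank-one directions. They then prove a separate geometric theorem about one-homogeneous functions with this property.

The proof below needs none of these stages. It works directly with inequality (1), and it uses no convexity theory, no martingale inequality and no lower bound for Riesz products. Parity plays no role, so the argument proves both Theorem 1 and Conjecture 1 of [4]. To my knowledge, the conjecture had not been proved before. The argument also covers systems (Section 5). I do not address the nonlinear and variable-coefficient results of [7] or the quantitative bounds of [1, 6].

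Several ingredients have precedents. Multiplying one derivative by a nonnegative function of mean one, and singling out that derivative by a second weight, are features of the Riesz product method [5]. Inequality (2) below is a concrete analogue of the subadditivity along rank-one directions used in [7], where directions are also removed one at a time. Lemma 1 is standard. The new step is Lemma 3.

## 2. Two elementary lemmas

Let $Q=[0,1]^d$. A function on $\mathbb R^d$ is called periodic if it is $\mathbb Z^d$-periodic. For $w\in(0,\infty)^d$ and $t>0$, put
$$t^wx=(t^{w_1}x_1,\dots,t^{w_d}x_d).$$
Let $P^w$ denote the sum of those terms $c_\beta\partial^\beta$ of $P$ for which $w\cdot\beta=1$.

**Lemma 1 (fast oscillation).** *Let $w\in(0,\infty)^d$, and let $t\to\infty$.*

*(a) Suppose that $w\cdot\beta\le1$ for every $\beta$ occurring in $P$. If $a\in\mathcal D$ and $v$ is smooth and periodic, then*
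$$P\big[t^{-1}a(x)\,v(t^wx)\big]=a(x)\,(P^wv)(t^wx)+o(1)\quad\text{in }L^1.$$

*(b) If $F(x,y)$ is continuous, periodic in $y$, and zero for $x$ outside a compact set, then*
$$\int_{\mathbb R^d}F(x,t^wx)\,dx\longrightarrow\int_{\mathbb R^d}\int_QF(x,y)\,dy\,dx.$$

*Proof.* (a) By the Leibniz rule, $\partial^\beta$ applied to the bracket gives
$$\sum_{\mu\le\beta}\binom\beta\mu\, t^{\,w\cdot\mu-1}\,\partial^{\beta-\mu}a(x)\,(\partial^\mu v)(t^wx).$$
The exponent of $t$ is negative unless $\mu=\beta$ and $w\cdot\beta=1$.

(b) Divide $\mathbb R^d$ into the boxes $\{x:t^wx\in k+Q\}$, $k\in\mathbb Z^d$. Their diameters tend to zero. On each box, freeze the first argument of $F$ at a corner. By uniform continuity and compact support, this changes the integral by $o(1)$. The result is a Riemann sum for the function $x\mapsto\int_QF(x,y)\,dy$. ∎

**Lemma 2 (concentration).** *Let $\alpha\ne0$ be a multi-index and let $0<\eta<1$. There is a smooth real periodic function $g$ such that $\rho=1+\partial^\alpha g$ satisfies $\rho\ge0$, $\int_Q\rho=1$, and*
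$$\int_Q|p+\rho(z)q|\,dz\ge(1-2\eta)|p|+|q|\qquad\text{for all }p,q\in\mathbb K.\tag{2}$$

*Proof.* Take a smooth $1$-periodic function $r\ge0$ on $\mathbb R$ that has mean $1$ and vanishes on $[\eta,1]$. Taking mean-zero antiderivatives repeatedly gives a $1$-periodic $h$ with $h^{(|\alpha|)}=r-1$. Put $g(z)=h(z_1+\dots+z_d)$.

Then $\rho(z)=r(z_1+\dots+z_d)$ is nonnegative and has mean $1$. It vanishes on $Q\setminus E$ for a set $E\subset Q$ of measure $\eta$. The part of the integral in (2) over $Q\setminus E$ equals $(1-\eta)|p|$. The part over $E$ is at least $|q|-\eta|p|$. ∎

## 3. Deleting an operator

**Lemma 3.** *Let $S,R_1,\dots,R_k,T$ be homogeneous, and put $N(u)=\sum_j\|R_ju\|$. Suppose that a multi-index $\alpha$ and a vector $w\in(0,\infty)^d$ satisfy:*

1. *$w\cdot\alpha=1$, and $w\cdot\beta<1$ for every other $\beta$ occurring in these operators;*
2. *the coefficient of $\partial^\alpha$ is $1$ in $T$ and $0$ in $S,R_1,\dots,R_k$.*

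*If the inequality*
$$\|Su\|\le N(u)+\lambda\|Tu\|\qquad\text{for all }u\in\mathcal D\tag{3}$$
*holds for some $\lambda\ge0$, then it holds for $\lambda=0$.*

*Proof.* The constants $\lambda\ge0$ for which (3) holds form a closed set. Let $\lambda$ be the least one, and suppose that $\lambda>0$. Fix $v\in C_c^\infty((0,1)^d)$, and let $\tilde v$ be its periodic extension.

**Step 1: insert small copies of $v$.** Given $u\in\mathcal D$, apply (3) to
$$u_t(x)=u(x)+t^{-1}\,Tu(x)\,\tilde v(t^\gamma x).$$
Every homogeneous $P$ satisfies $P^\gamma=P$. So Lemma 1, with the weight $\gamma$, gives
$$\|Pu_t\|\longrightarrow\int_{\mathbb R^d}\int_Q|Pu(x)+Tu(x)Pv(y)|\,dy\,dx.$$
For $P=R_j$, this limit is at most $\|R_ju\|+\|Tu\|\,\|R_jv\|$. For $P=T$, it equals $\|Tu\|\int_Q|1+Tv|$. Hence, with
$$K=N(v)+\lambda\int_Q|1+Tv|,$$
we obtain
$$\int_{\mathbb R^d}\int_Q|Su(x)+Tu(x)Sv(y)|\,dy\,dx\le N(u)+K\|Tu\|\qquad\text{for all }u\in\mathcal D.\tag{4}$$

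**Step 2: concentrate $Tu$.** This step removes the cancellation between the two terms on the left of (4). Take $g$ and $\rho$ from Lemma 2. Given $u\in\mathcal D$, apply (4) to
$$u_t(x)=u(x)+t^{-1}\,Tu(x)\,g(t^wx).$$
By hypothesis, $T^w=\partial^\alpha$ and $S^w=R_j^w=0$. So Lemma 1(a) gives, in $L^1$,
$$Su_t=Su+o(1),\qquad R_ju_t=R_ju+o(1),\qquad Tu_t=\rho(t^wx)\,Tu+o(1).$$
By the triangle inequality, these errors change each side of (4) by $o(1)$.

Since $\rho\ge0$ has mean $1$, Lemma 1(b) gives $\|Tu_t\|\to\|Tu\|$. On the left of (4), apply Lemma 1(b) to
$$F(x,z)=\int_Q|Su(x)+\rho(z)Tu(x)Sv(y)|\,dy.$$
In the limit we get
$$\int_{\mathbb R^d}\int_Q\int_Q|Su(x)+\rho(z)\,Tu(x)Sv(y)|\,dz\,dy\,dx\le N(u)+K\|Tu\|.$$
By (2), the left side is at least $(1-2\eta)\|Su\|+\|Tu\|\,\|Sv\|$. Letting $\eta\to0$ yields
$$\|Su\|\le N(u)+\big(K-\|Sv\|\big)\|Tu\|\qquad\text{for all }u\in\mathcal D.\tag{5}$$

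**Step 3: use minimality.** Inequality (5) has the same form as (3). Since $\lambda$ is minimal and positive, $K-\|Sv\|\ge\lambda$. That is,
$$\|Sv\|\le N(v)+\lambda\int_Q\big(|1+Tv|-1\big).$$
For every $\zeta\in\mathbb K$,
$$|1+\zeta|\le\tfrac12\big(1+|1+\zeta|^2\big)=1+\operatorname{Re}\zeta+\tfrac12|\zeta|^2.$$
Also $\int_QTv=0$, because $T$ has no term of order zero. Therefore
$$\|Sv\|\le N(v)+\frac\lambda2\int_Q|Tv|^2$$
for every $v\in C_c^\infty((0,1)^d)$. Replace $v$ by $\varepsilon v$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. This gives $\|Sv\|\le N(v)$.

Finally, let $u\in\mathcal D$, and let $x_0$ be the centre of $Q$. For large $t$, the function $v(x)=u(t^\gamma(x-x_0))$ is supported in $(0,1)^d$. For every homogeneous $P$ it satisfies
$$\|Pv\|=t^{1-\gamma_1-\dots-\gamma_d}\|Pu\|.$$
Thus $\|Su\|\le N(u)$ for all $u\in\mathcal D$, which contradicts the minimality of $\lambda>0$. ∎

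## 4. Proof of the Theorem

We use induction on $m$. The conclusion is trivial if $S=0$, and (1) forces $S=0$ when $m=0$. So let $m\ge1$ and $S\ne0$.

Choose $w\in(0,\infty)^d$ with rationally independent coordinates. Distinct multi-indices $\beta$ then have distinct weights $w\cdot\beta$. Let $\alpha$ have the largest weight among the multi-indices occurring in $S,T_1,\dots,T_m$. Rescale $w$ so that $w\cdot\alpha=1$.

The multi-index $\alpha$ occurs in some $T_j$. Suppose that it does not, and apply (1) to $t^{-1}a(x)g(t^wx)$, where $0\ne a\in\mathcal D$ and $g(z)=\cos 2\pi(z_1+\dots+z_d)$. By Lemma 1, the right side tends to $0$. The left side tends to a positive multiple of $\|a\|\int_Q|\partial^\alpha g|>0$, which is impossible.

After relabelling, rescaling $T_m$ and adjusting $C$, we may therefore assume that $\partial^\alpha$ has coefficient $1$ in $T=T_m$. Choose scalars $c$ and $c_j$ so that $\alpha$ does not occur in
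$$S'=S-cT,\qquad T_j'=T_j-c_jT\quad(j<m).$$
By (1) and the triangle inequality,
$$\|S'u\|\le C\sum_{j<m}\|T_j'u\|+\Big(|c|+C+C\sum_{j<m}|c_j|\Big)\|Tu\|.$$
Lemma 3, applied to $S'$ and $R_j=CT_j'$, deletes the last term. By the induction hypothesis, $S'$ is a linear combination of $T_1',\dots,T_{m-1}'$. Hence $S$ is a linear combination of $T_1,\dots,T_m$. ∎

## 5. Remarks

**An example of mixed parity.** Consider the estimate
$$\|\partial_1^2\partial_2u\|\le C\big(\|\partial_1^4u\|+\|\partial_2^2u\|\big),$$
which is discussed in [4, Section 5] but is not covered by the main theorem there. Take $\gamma=(\frac14,\frac12)$ and $w=(\frac14,\frac14)$. Lemma 3 deletes $\partial_1^4$ and leaves $\|\partial_1^2\partial_2u\|\le C\|\partial_2^2u\|$. Dilating the variable $x_1$ shows that this is false.

**Systems.** The Theorem also holds for $\mathbb K^n$-valued $u$ and operators
$$Pu=\sum_{\gamma\cdot\beta=1}\ \sum_{i=1}^n c_{\beta,i}\,\partial^\beta u_i.$$
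After choosing $\alpha$ in Section 4, fix an index $i$ such that $\partial^\alpha u_i$ occurs in one of the operators. Then make three changes:

- Read "the coefficient of $\partial^\alpha$" as $c_{\alpha,i}$, and "$\alpha$ occurs" as $c_{\alpha,i}\neq0$.
- In the test functions, replace $g$ by $ge_i$, where $e_i$ is the $i$-th basis vector.
- Let $v$ be $\mathbb K^n$-valued.

The amplitude $Tu$ is still scalar, and $P^w(ge_i)=c_{\alpha,i}\,\partial^\alpha g$. Every step therefore goes through unchanged. Vector-valued operators reduce to this case by listing their components.
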